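# Fast–slow Hamiltonian systems without non-resonance conditions: Asymptotic expansions and optimal error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stiff oscillators whose frequencies depend on slow coordinates. Klar, Matthies, Reina and Zimmer expanded the solution to second order in the timescale ratio $\varepsilon$, with remainder $o(\varepsilon^2)$, under two non-resonance assumptions. First, we remove both assumptions and obtain an expansion to every order, written out explicitly up to a remainder $O(\varepsilon^3)$. It contains a new first-order corrector, which solves a nonlinear system. Then, we determine the effect of resonances. For crossings of finite order, we give a necessary and sufficient condition for the earlier expansion to remain valid. We compute the corrections caused by transversal crossings and show that our convergence rates are optimal. Finally, we prove a complete expansion in rational powers of $\varepsilon$ and logarithms for arbitrary analytic data, and we extend the method to non-diagonal potentials.

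**Keywords:** Two-scale Hamiltonian, Asymptotic expansion, Passage through resonance, Adiabatic invariant, Normal form

## 1 Introduction

The bonds of a molecule vibrate much faster than the molecule changes its shape. Reduced models replace the vibrations by their mean effect on the slow motion, and their accuracy depends on the ratio $\varepsilon$ of the two timescales. The frequencies depend on the shape, so they drift in time and two of them can meet. A transversal crossing persists under small changes of the data, so it cannot be dismissed as non-generic.

The study of the limit $\varepsilon\to0$ goes back to Rubin and Ungar [12], Takens [15] and Bornemann [3]; see [5] for a recent account. Corrections to the limit were computed formally in [3, Appendix C], and were justified for one fast and one slow coordinate by Klar, Matthies and Zimmer [9].

The result closest to ours is the main theorem of Klar, Matthies, Reina and Zimmer [8]. For any number of coordinates and a diagonal stiff potential, it gives a second-order expansion with remainder $o(\varepsilon^2)$. It requires that no two frequencies meet and that resonances of order three are crossed transversally. The authors observe that, without the first condition, one of their scaled residuals may be of size $\varepsilon^{-1/2}$. They give no expansion in that case.

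In related settings, Hairer and Lubich [7] use modulated Fourier expansions for a single solution-dependent frequency. For constant frequencies, long-time conservation of the oscillatory energy is known without non-resonance conditions [2, 6]. The computation of the jump of an action at a resonance by stationary phase is classical; see Chirikov [4] and the survey of Neishtadt [11].

In this article, we treat the model of [8] with no condition on the frequencies. The key observation is that, after the single-mode oscillations have been removed, the remaining terms have the form $\varepsilon g(x,2\phi/\varepsilon)$. Such terms are Lipschitz in the angles $\phi$ uniformly in $\varepsilon$. The deviation from the limit, divided by $\varepsilon$, therefore solves a regular perturbation problem whose fast phases are known in advance. No division by a difference of frequencies is needed. Our other tools are standard: Lie series [13] and estimates for oscillatory integrals [1, 14].

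### 1.1 Outline of the paper

Section 2 introduces the model, and Section 3 summarises the results. Section 4 constructs a normal form in action–angle variables, from which Section 5 derives the expansion. Section 6 analyses resonances and proves optimality. Section 7 treats analytic data and more general potentials, and Section 8 concludes.

## 2 The model problem

Let $V,\omega_1,\dots,\omega_r\in C^\infty(\mathbb R^n)$, with $V$ bounded below and $\omega_\lambda\ge\omega_*>0$. We study
$$
\ddot y_\varepsilon=-\nabla V(y_\varepsilon)-\varepsilon^{-2}\sum_{\lambda=1}^r(\omega_\lambda\nabla\omega_\lambda)(y_\varepsilon)\,(z_\varepsilon^\lambda)^2,\qquad
\ddot z_\varepsilon^\lambda=-\varepsilon^{-2}\omega_\lambda^2(y_\varepsilon)z^\lambda_\varepsilon, \tag{1}
$$
with initial values
$$
y_\varepsilon(0)=y_*,\qquad \dot y_\varepsilon(0)=p_*,\qquad z_\varepsilon(0)=0,\qquad \dot z_\varepsilon(0)=u_*. \tag{2}
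$$
Greek superscripts denote components. We fix an arbitrary $T<\infty$ and take $\varepsilon$ sufficiently small. The norm $\|\cdot\|$ is the supremum over $[0,T]$. Unless stated otherwise, $O$ and $o$ are uniform on $[0,T]$.

**Theorem 1 (Bornemann [3]).** *Put $\theta_*^\lambda=(u_*^\lambda)^2/(2\omega_\lambda(y_*))$, and let $y_0$ solve $\ddot y_0=-\nabla(V+\theta_*\cdot\omega)(y_0)$ with $y_0(0)=y_*$ and $\dot y_0(0)=p_*$. Then $y_\varepsilon\to y_0$ in $C^1([0,T])$.*

### 2.1 Non-resonance conditions

A resonance of order $m$ is a relation $k\cdot\omega(y_0(t))=0$ with $k\in\mathbb Z^r$ and $|k|:=\sum|k_\lambda|=m$. The assumptions of [8] are the following.

- **(A1)** There is no resonance of order two on $[0,T]$.
- **(A2)** For $|k|\le3$, $k\neq0$, all zeros of $t\mapsto k\cdot\omega(y_0(t))$ are simple.

We impose neither. Put $L_\lambda=\log\omega_\lambda$ and $\gamma_{\lambda\mu}=\langle\nabla L_\lambda,\nabla L_\mu\rangle$. The detunings and the couplings along $y_0$ are
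$$
\delta_{\lambda\mu}(t)=(\omega_\lambda-\omega_\mu)(y_0(t)),\qquad
c_{\lambda\mu}(t)=\tfrac14\theta_*^\lambda\theta_*^\mu\gamma_{\lambda\mu}(y_0(t)).
$$
We also put $\phi_0(t)=\int_0^t\omega(y_0)\,ds$ and $\tau=2\phi_0/\varepsilon$. For a vector of angles, we write $\tau^{\lambda\mu}=\tau^\lambda-\tau^\mu$.

## 3 Summary of the main results

1. For all data, the solution has an expansion to every order in $\varepsilon$ (Theorem 2). In particular, $y_\varepsilon-y_0=O(\varepsilon)$ in $C^1$.

2. If there is no resonance of order at most $m$, a two-scale expansion with $\varepsilon$-independent profiles holds with remainder $O(\varepsilon^{2m-1})$ (Theorem 3). Under (A1) alone, the expansion of [8] holds with remainder $O(\varepsilon^3)$ (Theorem 4). This is the rate used in the simulations of [8].

3. If the detunings vanish to order at most $d$, then $y_\varepsilon-y_0=O(\varepsilon^{1+1/(d+1)})$. In this setting, the expansion of [8] holds if and only if all quotients $c_{\lambda\mu}/\delta_{\lambda\mu}$ are bounded (Theorem 4).

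4. Transversal crossings add explicit terms of order $\varepsilon^{3/2}$, and pairs of crossings add explicit terms of order $\varepsilon^2$ (Theorem 5).

5. The exponents $1$, $2m-1$ and $1+1/(d+1)$ above are optimal (Proposition 1).

6. For all real-analytic data and each $t$, the solution has a complete expansion in terms $\varepsilon^\alpha|\log\varepsilon|^je^{i\Omega/\varepsilon}$ with $\alpha$ rational (Theorem 6). Items 1 and 6 extend to more general potentials if the first-order couplings are non-resonant (Theorem 7).

## 4 The model problem in action–angle variables

Changing the sign of $z^\lambda$ if necessary, we assume $u_*^\lambda\ge0$. We use the canonical variables $x=(y,p,\theta,\phi)$ of [3, Appendix C] and [8, Section 4]. With $\varphi=2\phi/\varepsilon$, they are defined by
$$
z^\lambda=\varepsilon\sqrt{\frac{2\theta^\lambda}{\omega_\lambda}}\sin\frac{\phi^\lambda}\varepsilon,\quad
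\dot z^\lambda=\sqrt{2\theta^\lambda\omega_\lambda}\cos\frac{\phi^\lambda}\varepsilon,\quad
\dot y=p+\frac\varepsilon2\sum_\lambda\theta^\lambda\nabla L_\lambda\sin\varphi^\lambda. \tag{3}
$$
Put $a_\lambda=\langle p,\nabla L_\lambda\rangle$ and $b_\lambda=a_\lambda/(4\omega_\lambda)$. The energy is $E=E_0+\varepsilon E_1+\varepsilon^2E_2$, where
$$
E_0=\tfrac12|p|^2+V+\theta\cdot\omega,\quad
E_1=\tfrac12\sum_\lambda\theta^\lambda a_\lambda\sin\varphi^\lambda,\quad
E_2=\tfrac18\Big|\sum_\lambda\theta^\lambda\nabla L_\lambda\sin\varphi^\lambda\Big|^2. \tag{4}
$$
The equations of motion are $\dot F=\{F,E\}_s+2\varepsilon^{-1}\{F,E\}_f$, with
$$
\{F,G\}_s=\partial_yF\cdot\partial_pG-\partial_pF\cdot\partial_yG,\qquad
\{F,G\}_f=\partial_\varphi F\cdot\partial_\theta G-\partial_\theta F\cdot\partial_\varphi G .
$$
They are polynomial in $\theta$, so vanishing actions are allowed. In particular,
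$$
\dot\theta^\lambda=-\theta^\lambda\cos\varphi^\lambda\,\frac{d}{dt}L_\lambda(y). \tag{5}
$$
Let $x_\varepsilon$ be the solution with initial value $x_*=(y_*,p_*,\theta_*,0)$. The curve $x_0=(y_0,p_0,\theta_*,\phi_0)$, with $p_0=\dot y_0$, solves $\dot x_0=f(x_0)$ for
$$
f=(p,\,-\nabla(V+\theta\cdot\omega),\,0,\,\omega).
$$

### 4.1 A normal form that retains the resonances

We call a function of $(x,\varphi,\varepsilon)$ *regular* if it has the following properties:

- It does not depend on the component $\phi$ of $x$.
- It is smooth near the curve $x_0$, up to $\varepsilon=0$, and is $2\pi$-periodic in $\varphi$.
- Its Taylor coefficients in $\varepsilon$ are trigonometric polynomials in $\varphi$.

We refer to $e^{ik\cdot\varphi}$ as the harmonic $k$.

**Lemma 1.** *Let $N\ge1$. Let $\mathcal N=-\mathcal N\subset\mathbb Z^r$ be a finite set containing the unit vectors $e_\lambda$, such that $k\cdot\omega(y_0)$ has no zero on $[0,T]$ for $k\in\mathcal N$. Then there is a canonical map $\mathcal T_\varepsilon(x)=x+\varepsilon h(x,\varphi,\varepsilon)$ with*
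$$
E\circ\mathcal T_\varepsilon=E_0+\sum_{j=2}^N\varepsilon^jK_j+\varepsilon^{N+1}\tilde K, \tag{6}
$$
*where $h$ and $\tilde K$ are regular. Each $K_j$ is independent of $\varepsilon$ and contains only harmonics $k\notin\mathcal N$ with $|k|\le1+j/2$.*

*Proof.* Let $\mathcal P_j$ consist of the finite sums of terms $w(y)p^\nu\theta^\alpha e^{ik\cdot\varphi}$, in multi-index notation, with
$$
|\nu|+2|\alpha|\le j+2,\qquad |k_\lambda|\le\alpha_\lambda .
$$
Then $E_j\in\mathcal P_j$ and $\{\mathcal P_i,\mathcal P_j\}_s\subset\mathcal P_{i+j+1}$. Moreover,
$$
\{\theta^\alpha e^{ik\cdot\varphi},\theta^\beta e^{il\cdot\varphi}\}_f
=i\sum_\lambda(k_\lambda\beta_\lambda-\alpha_\lambda l_\lambda)\,\theta^{\alpha+\beta-e_\lambda}e^{i(k+l)\cdot\varphi}.
$$
The $\lambda$th coefficient vanishes if $|k_\lambda+l_\lambda|=\alpha_\lambda+\beta_\lambda$. Hence $\{\mathcal P_i,\mathcal P_j\}_f\subset\mathcal P_{i+j}$.

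For real $\chi=\sum_{j=1}^N\varepsilon^j\chi_j$ with $\chi_j\in\mathcal P_j$, let $\mathcal T_\varepsilon$ be the time-one map of the Hamiltonian $\varepsilon\chi$. In the variables $(y,p,\theta,\varphi)$, its vector field is
$$
\mathcal L=\sum_{j\ge1}\varepsilon^j\mathcal L_j,\qquad \mathcal L_j=2\{\cdot,\chi_j\}_f+\{\cdot,\chi_{j-1}\}_s ,
$$
where $\chi_j=0$ for $j=0$ and $j>N$. This field is smooth in $\varepsilon$ and vanishes at $\varepsilon=0$. Thus $F\circ\mathcal T_\varepsilon$ has the Taylor series $e^{\mathcal L}F$, which gives the regularity claims.

Since $\mathcal L_j\mathcal P_i\subset\mathcal P_{i+j}$, the coefficient of $\varepsilon^j$ in $e^{\mathcal L}E$ is $B_j-2\omega\cdot\partial_\varphi\chi_j$, where $B_j\in\mathcal P_j$ depends only on $\chi_1,\dots,\chi_{j-1}$. For $k\in\mathcal N$, we let the $k$th Fourier coefficient of $\chi_j$ be that of $B_j$ divided by $2ik\cdot\omega(y)$. We set the other coefficients to zero. The divisors do not vanish near $y_0([0,T])$. Finally, $B_1=E_1$ is removed entirely. ∎

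Consequently, $x_\varepsilon=\mathcal T_\varepsilon(x)$, where
$$
\dot x=f(x)+\varepsilon g(x,2\phi/\varepsilon,\varepsilon),\qquad x(0)=x_*+\varepsilon\,\Xi(\varepsilon), \tag{7}
$$
with $g$ regular and $\Xi$ smooth.

Except in the proof of Theorem 3, we choose $N=3$ and $\mathcal N=\{\pm e_\lambda,\pm(e_\lambda+e_\mu):1\le\lambda,\mu\le r\}$. This choice is always admissible, because the frequencies are positive.

**Lemma 2.** *For this choice, and with $b_\lambda'=\{b_\lambda,E_0\}_s$,*
$$
\begin{aligned}
\chi_1&=-\sum_\lambda\theta^\lambda b_\lambda\cos\varphi^\lambda,\\
\chi_2&=\sum_\lambda\frac{\theta^\lambda b'_\lambda}{2\omega_\lambda}\sin\varphi^\lambda-\sum_{\lambda,\mu}\frac{\theta^\lambda\theta^\mu\gamma_{\lambda\mu}}{32(\omega_\lambda+\omega_\mu)}\sin(\varphi^\lambda+\varphi^\mu),\\
K_2&=-2\sum_\lambda\theta^\lambda\omega_\lambda b_\lambda^2+\frac1{16}\sum_{\lambda,\mu}\theta^\lambda\theta^\mu\gamma_{\lambda\mu}\cos\varphi^{\lambda\mu},\\
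K_3&=\sum_{\lambda,\mu}\theta^\lambda\theta^\mu\Big(\frac{\omega_\lambda a_\lambda\gamma_{\lambda\mu}}{32\omega_\mu^2}-\frac{\{a_\lambda,b_\mu\}_s}8\Big)\sin\varphi^{\lambda\mu}.
\end{aligned}\tag{8}
$$
*Moreover, $g=g_1+\varepsilon g_2+O(\varepsilon^2)$, $h=h_1+\varepsilon h_2+O(\varepsilon^2)$ and $\Xi=\varepsilon\xi+O(\varepsilon^2)$, where*
$$
g_1=(0,0,-2\partial_\varphi K_2,0),\qquad g_2=(\partial_pK_2,-\partial_yK_2,-2\partial_\varphi K_3,\partial_\theta K_2), \tag{9}
$$
$$
\begin{gathered}
h_1=(0,0,-2\partial_\varphi\chi_1,0),\qquad h_2=(\partial_p\chi_1,-\partial_y\chi_1,\,2\theta b^2-2\partial_\varphi\chi_2,\,\partial_\theta\chi_1),\\
\xi=(-\partial_p\chi_1,\partial_y\chi_1,\,2\theta b^2+2\partial_\varphi\chi_2,\,-\partial_\theta\chi_1)\big|_{x=x_*,\,\varphi=0}.
\end{gathered}\tag{10}
$$
*Here $\theta b^2$ has the components $\theta^\lambda b_\lambda^2$.*

*Proof.* The stated $\chi_1$ gives $\mathcal L_1E_0=-E_1$. Hence $K_2=E_2+\frac12\mathcal L_1E_1+\mathcal L_2E_0$, where
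$$
E_2=\frac1{16}\sum_{\lambda,\mu}\theta^\lambda\theta^\mu\gamma_{\lambda\mu}\big(\cos\varphi^{\lambda\mu}-\cos(\varphi^\lambda+\varphi^\mu)\big),
$$
$$
\tfrac12\mathcal L_1E_1=-2\sum_\lambda\theta^\lambda\omega_\lambda b_\lambda^2,\qquad
\mathcal L_2E_0=\sum_\lambda\theta^\lambda b_\lambda'\cos\varphi^\lambda-2\omega\cdot\partial_\varphi\chi_2 .
$$
This yields $\chi_2$ and $K_2$. Using these identities, the coefficient of $\varepsilon^3$ becomes
$$
K_3=\mathcal L_3E_0+\tfrac12\mathcal L_2E_1+\tfrac12\mathcal L_1(E_2+K_2)+\tfrac1{12}\mathcal L_1^2E_1 .
$$
By Lemma 1, only harmonics with $\sum k_\lambda=0$ survive. The first term has none, and $\sum k_\lambda$ is odd in the last two terms. The second term equals $\frac12\{E_1,\chi_1\}_s+\{E_1,\chi_2\}_f$, and only the first sum in $\chi_2$ contributes. Since $\partial_{\theta^\lambda}b'_\mu=-\omega_\lambda\gamma_{\lambda\mu}/(4\omega_\mu)$, the relevant terms are
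$$
-\frac14\sum_{\lambda,\mu}\theta^\lambda\theta^\mu\{a_\lambda,b_\mu\}_s\sin\varphi^\lambda\cos\varphi^\mu
-\sum_{\lambda,\mu}\frac{\theta^\lambda\theta^\mu\omega_\lambda a_\lambda\gamma_{\lambda\mu}}{16\omega_\mu^2}\cos\varphi^\lambda\sin\varphi^\mu .
$$
Their difference harmonics give $K_3$.

Formula (9) is read off from Hamilton's equations for (6). To obtain $h_1$ and $h_2$, apply $e^{\mathcal L}$ to the coordinates and use $\mathcal L_1^2\theta=4\theta b^2$. The inverse map is obtained by replacing $\chi$ with $-\chi$. Since $h_1$ vanishes at $\varphi=0$, this gives $\xi$. ∎

## 5 Asymptotic expansion

### 5.1 First- and second-order expansion

Write $X=(Y,P,\Theta,\Psi)$ and $A(t)=f'(x_0(t))$.

**Definition 1.** The first corrector $X_1$ solves
$$
\dot X_1=AX_1+g_1(x_0,\sigma),\qquad \sigma:=\tau+2\Psi_1,\qquad X_1(0)=0. \tag{11}
$$
In components, $P_1=\dot Y_1$ and, with coefficients evaluated along $y_0$,
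$$
\ddot Y_1=-\nabla^2(V+\theta_*\cdot\omega)Y_1-\sum_\lambda\Theta_1^\lambda\nabla\omega_\lambda,\qquad
\dot\Psi_1^\lambda=\langle\nabla\omega_\lambda,Y_1\rangle,
$$
$$
\dot\Theta_1^\lambda=\sum_\mu c_{\lambda\mu}\sin(\tau^{\lambda\mu}+2\Psi_1^{\lambda\mu}).
$$
The second corrector $X_2$ solves the linear system
$$
\dot X_2=AX_2+2\partial_\varphi g_1\Psi_2+\tfrac12f''(x_0)[X_1,X_1]+\partial_xg_1X_1+g_2,\qquad X_2(0)=\xi, \tag{12}
$$
where $g_1$, its derivatives and $g_2$ are evaluated at $(x_0,\sigma)$.

**Theorem 2.** *The following statements hold without any non-resonance condition.*

*(a) The correctors are bounded uniformly in $\varepsilon$. With $h_1$, its derivatives and $h_2$ evaluated at $(x_0,\sigma)$,*
$$
x_\varepsilon=x_0+\varepsilon(X_1+h_1)+\varepsilon^2\big(X_2+h_2+\partial_xh_1X_1+2\partial_\varphi h_1\Psi_2\big)+O(\varepsilon^3). \tag{13}
$$
*In particular,*
$$
y_\varepsilon=y_0+\varepsilon Y_1+\varepsilon^2\Big(Y_2-\sum_\lambda\frac{\theta_*^\lambda\nabla L_\lambda(y_0)}{4\omega_\lambda(y_0)}\cos\sigma^\lambda\Big)+O(\varepsilon^3).
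$$

*(b) For every $M$,*
$$
x_\varepsilon=x_0+\sum_{j=1}^M\varepsilon^jZ_j+O(\varepsilon^{M+1}),
$$
*where $Z_j$ is a polynomial in uniformly bounded correctors $X_1,\dots,X_j$. For $j\ge2$, the corrector $X_j$ solves a linear system with the same homogeneous part as (12), forced by a polynomial in $X_1,\dots,X_{j-1}$. The coefficients of all these polynomials are smooth, $\varepsilon$-independent functions of $(t,\sigma)$.*

The correctors depend on $\varepsilon$ only through the known phases $\tau$. This dependence cannot be avoided: by Proposition 1, $\varepsilon^{-1}(y_\varepsilon(t)-y_0(t))$ can have a whole interval of limit points.

### 5.2 Proof of Theorem 2

We insert $x=x_0+\varepsilon X$ into (7). We then distinguish the $\varepsilon$ in the phases $\tau$ from all its other occurrences, which we call $\eta$. This leads to
$$
\dot X=F(t,\tau(t),X,\eta):=\int_0^1f'(x_0+s\eta X)X\,ds+g(x_0+\eta X,\tau+2\Psi,\eta),\qquad X(0)=\Xi(\eta). \tag{14}
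$$

**Lemma 3.** *There are constants $\eta_0>0$ and $C_j$, independent of $\varepsilon$, such that (14) has a solution on $[0,T]$ for $0\le\eta\le\eta_0$, and $\|\partial_\eta^jX\|\le C_j$ for all $j\ge0$. For $\eta=\varepsilon$,*
$$
x_\varepsilon=x_0+\varepsilon Z,\qquad Z:=X+h(x_0+\eta X,\tau+2\Psi,\eta). \tag{15}
$$

*Proof.* As long as $\eta|X|$ is below a fixed small constant, we have $|F|\le C(1+|X|)$, uniformly in $\tau$ by periodicity. Gronwall's inequality gives $|X|\le C_0$. Hence the condition on $\eta|X|$ persists up to time $T$ if $\eta_0$ is small.

For $|X|\le C_0+1$, all derivatives of $F$ in $(X,\eta)$ are bounded uniformly in $t$ and $\tau$. The function $\partial_\eta^jX$ solves a linear system with matrix $\partial_XF$. Its forcing is a polynomial in the lower $\eta$-derivatives with bounded coefficients. Induction and Gronwall's inequality give the bounds.

For $\eta=\varepsilon$, the curve $x_0+\varepsilon X$ solves (7). Its image under $\mathcal T_\varepsilon$ is therefore $x_\varepsilon$, by uniqueness. ∎

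Now apply Taylor's theorem in $\eta$ to $X$ and $Z$, with $\tau$ held fixed. The remainders are uniform by Lemma 3. Let $X_j$ and $Z_j$ be the coefficients of $\eta^{j-1}$. Comparing powers of $\eta$ in (14) gives (11), (12) and the stated structure of the higher equations. Comparing powers in $Z$ gives the coefficients in (13). Setting $\eta=\varepsilon$ proves Theorem 2. ∎

From now on, $X$ denotes the solution of (14) for $\eta=\varepsilon$. Thus $X=X_1+O(\varepsilon)$ and
$$
\dot X=AX+g_1(x_0,\tau+2\Psi)+\varepsilon g_2(x_0,\tau)+O(\varepsilon|X|+\varepsilon^2). \tag{16}
$$

### 5.3 Higher-order two-scale expansions

A *two-scale expansion* is a sum $x_0+\sum_{j\ge1}\varepsilon^jx_j(t,\tau(t))$ with finitely many terms. Each $x_j$ is a trigonometric polynomial in $\tau$ whose coefficients are smooth in $t$ and independent of $\varepsilon$.

**Theorem 3.** *Let $m\ge1$. Suppose that, for each $k$ with $|k|\le m$, the function $k\cdot\omega(y_0)$ vanishes either nowhere or everywhere on $[0,T]$. Then $x_\varepsilon$ has a two-scale expansion with remainder $O(\varepsilon^{2m-1})$.*

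*Proof.* Apply Lemma 1 with $N=2m-1$, and let $\mathcal N$ consist of those $k$ with $|k|\le m$ for which $k\cdot\omega(y_0)$ vanishes nowhere. Every harmonic in $K_2,\dots,K_N$ then satisfies $k\cdot\tau\equiv0$. The remainder in (6) contributes $O(\varepsilon^{2m-2})$ to $g$.

Hence $F=\hat F(t,X,\eta)+O(\eta^{2m-2})$, where $\hat F$ is smooth and does not involve $\tau$. The solution $\hat X(t,\eta)$ of the truncated problem is smooth up to $\eta=0$. By Gronwall's inequality, $X=\hat X(\cdot,\varepsilon)+O(\varepsilon^{2m-2})$. Insert $\hat X$ into (15) and expand in $\eta$ with $\tau$ fixed. ∎

## 6 The effect of resonances

We first collect estimates for oscillatory integrals. Put $|w|_{BV}=\sup|w|+\operatorname{Var}w$.

**Lemma 4.** *Let $\nu\in C^\infty([0,T],\mathbb R)$ and $\Phi(t)=2\varepsilon^{-1}\int_0^t\nu$.*

*(a) If $\nu\ne0$ almost everywhere on $[a,b]$, then $|\int_a^twe^{i\Phi}|\le o(1)|w|_{BV}$, uniformly for $t\in[a,b]$.*

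*(b) If all zeros of $\nu$ have order at most $d$, then $|\int_0^twe^{i\Phi}|\le C\varepsilon^{1/(d+1)}|w|_{BV}$. Here $d=0$ means that there are no zeros.*

*(c) Suppose that all zeros $t_j$ of $\nu$ are simple and lie in $(0,T)$. If $w'$ is Lipschitz and $w''$ has bounded variation, then*
$$
\int_0^Twe^{i\Phi}=\sum_j\sqrt{\frac{\pi\varepsilon}{|\dot\nu(t_j)|}}\,w(t_j)\,e^{i\Phi(t_j)+\frac{i\pi}4\operatorname{sgn}\dot\nu(t_j)}+\Big[\frac{\varepsilon we^{i\Phi}}{2i\nu}\Big]_0^T+O\big(\varepsilon^{3/2}(\|w\|_{C^1}+|w''|_{BV})\big).
$$

*Proof.* Integration by parts reduces (a) and (b) to $w=1$. For (b), cover $[0,T]$ by finitely many intervals on each of which some $\nu^{(j)}$ with $j\le d$ has no zero. Use van der Corput's lemma [14, Chapter VIII, §1] for $j\ge1$, and integration by parts for $j=0$. For (a), exhaust $\{\nu\neq0\}$, up to a set of small measure, by finitely many compact intervals.

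For (c), take smooth cutoffs $\beta_j$ with disjoint supports in $(0,T)$, equal to one near $t_j$. Stationary phase, applied to $w(t_j)\beta_j$, gives the sum with error $O(\varepsilon^{3/2}\|w\|)$. The difference $w_1=w-\sum w(t_j)\beta_j$ vanishes at each $t_j$, and
$$
\frac{d}{ds}\frac{w_1(s)}{s-t_j}=\int_0^1u\,w_1''(t_j+u(s-t_j))\,du .
$$
Hence $|(w_1/\nu)'|_{BV}\le C(\|w\|_{C^1}+|w''|_{BV})$. Integrate $w_1e^{i\Phi}$ by parts once and apply (b) with $d=1$. ∎

### 6.1 Convergence rates and the validity of the non-resonant expansion

**Definition 2.** We put
$$
R^\lambda(t)=\sum_\mu\int_0^tc_{\lambda\mu}\sin\tau^{\lambda\mu}\,ds,\qquad \rho_\varepsilon=\|R\|,\qquad
\mathcal D_\varepsilon=\|\theta_\varepsilon-\theta_*-\varepsilon h_1^\theta(x_0,\tau)\|,
$$
where $h_1^\theta$ is the $\theta$-component of $h_1$. With $\hat e_{\lambda\mu}=(0,0,e_\lambda-e_\mu,0)$, we further put
$$
q_{\lambda\mu}=\frac{c_{\lambda\mu}}{2\delta_{\lambda\mu}}\quad(\lambda\neq\mu),\qquad
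Q(t,\varphi)=\sum_{\lambda<\mu}q_{\lambda\mu}(t)\cos\varphi^{\lambda\mu}\,\hat e_{\lambda\mu}.
$$
Let $\bar g_2$ be the mean of $g_2$ over $\varphi$. If $Q(0,0)$ is defined, let $\bar X$ solve the $\varepsilon$-independent linear system
$$
\dot{\bar X}=A\bar X+\bar g_2(x_0),\qquad \bar X(0)=\xi+Q(0,0). \tag{17}
$$

**Theorem 4.** *(a) For all data, there is a constant $C$ such that*
$$
\|(y_\varepsilon,p_\varepsilon,\phi_\varepsilon)-(y_0,p_0,\phi_0)\|+\mathcal D_\varepsilon\le C(\varepsilon\rho_\varepsilon+\varepsilon^2),\qquad
\varepsilon\rho_\varepsilon\le C(\mathcal D_\varepsilon+\varepsilon^2).
$$

*(b) We always have $\rho_\varepsilon=O(1)$. If each $\delta_{\lambda\mu}$ is identically zero or non-zero almost everywhere, then $\rho_\varepsilon=o(1)$. If each is identically zero or has zeros of order at most $d$, then $\rho_\varepsilon=O(\varepsilon^{1/(d+1)})$.*

*(c) Suppose that all $\delta_{\lambda\mu}$ with $\lambda\ne\mu$ have zeros of order at most $d$. Then $\mathcal D_\varepsilon=O(\varepsilon^2)$ if and only if all $q_{\lambda\mu}$ are bounded. In that case, with all terms evaluated along $(x_0,\tau)$,*
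$$
x_\varepsilon=x_0+\varepsilon h_1+\varepsilon^2\big(\bar X+h_2-Q+2\partial_\varphi h_1\bar\Psi\big)+O(\varepsilon^{2+1/(d+1)}). \tag{18}
$$

Written out by means of Lemma 2, formula (18) is the expansion of [8, Section 5.3]. In the notation used there, $\bar X=(\bar y_2,\bar p_2,\bar\theta_2-2\theta_*b^2,\bar\phi_2)$. That expansion implies $\mathcal D_\varepsilon=O(\varepsilon^2)$, so (c) is a necessary and sufficient condition for it. It fails at any crossing of finite order with $c_{\lambda\mu}\neq0$ in the setting of (c). The case $d=0$ is (A1), and gives the remainder $O(\varepsilon^3)$ without (A2).

*Proof.* (a) By (11),
$$
X_1(t)=(0,0,R(t),0)+\int_0^t\big(AX_1+g_1(x_0,\tau+2\Psi_1)-g_1(x_0,\tau)\big)\,ds .
$$
Gronwall's inequality gives $\|X_1\|\le C\rho_\varepsilon$. The first estimate then follows from (13).

The components $(Y_1,P_1,\Psi_1)$ solve a linear system forced by $\Theta_1$, so $|\Psi_1(t)|\le C\int_0^t|\Theta_1|$. The identity above therefore gives $\rho_\varepsilon\le C\|\Theta_1\|$. By (13),
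$$
|\Theta_1(t)|\le \varepsilon^{-1}\mathcal D_\varepsilon+C\varepsilon+C|\Psi_1(t)|.
$$
A second application of Gronwall's inequality proves the second estimate.

(b) If $\delta_{\lambda\mu}\equiv0$, then $\sin\tau^{\lambda\mu}\equiv0$. Lemma 4 applies to the other pairs.

(c) *Necessity.* If $\mathcal D_\varepsilon=O(\varepsilon^2)$, then $\rho_\varepsilon\le C_0\varepsilon$ by (a). Fix $t<T$ at which all frequencies are distinct, and label them in increasing order at this time. Choose a sequence $\varepsilon\to0$ along which $\tau(t)$ converges modulo $2\pi$ to some $\tau_\infty$. For fixed $v\ge0$,
$$
\frac{R^\lambda(t+\varepsilon v)-R^\lambda(t)}\varepsilon\to
\sum_{\mu\ne\lambda}q_{\lambda\mu}(t)\Big(\cos\tau_\infty^{\lambda\mu}-\cos\big(\tau_\infty^{\lambda\mu}+2\delta_{\lambda\mu}(t)v\big)\Big).
$$
The limit is bounded by $2C_0$ for all $v\ge0$. Hence so is its mean value against $e^{-2i\delta_{\lambda\mu}(t)v}$.

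Let $\mu>\lambda$. Apart from $\mu$, at most one index $\nu$ contributes to this mean value. Such an index satisfies $\delta_{\lambda\nu}(t)=-\delta_{\lambda\mu}(t)$, so $\nu<\lambda$. Thus
$$
|q_{\lambda\mu}(t)|\le4C_0+|q_{\nu\lambda}(t)|,
$$
where the last term is absent if there is no such $\nu$. Induction on $\lambda$ gives $|q_{\lambda\mu}(t)|\le4rC_0$ for all pairs. Only finitely many $t$ were excluded, so the $q_{\lambda\mu}$ are bounded.

*Sufficiency.* Put $\kappa=1/(d+1)$. A bounded $q_{\lambda\mu}$ is smooth, because $\delta_{\lambda\mu}$ vanishes only to finite order. Integration by parts and Lemma 4(b) give
$$
(0,0,R(t),0)=\varepsilon Q(0,0)-\varepsilon Q(t,\tau(t))+O(\varepsilon^{1+\kappa}).
$$
Hence $\rho_\varepsilon=O(\varepsilon)$ and $X=O(\varepsilon)$. By (16), also $\|\Psi\|_{C^1}=O(\varepsilon)$.

Integrate (16) in time. Replace $\tau+2\Psi$ by $\tau$, $g_2$ by $\bar g_2$, and $AX$ by $A(X+\varepsilon Q)$. Each replacement costs $O(\varepsilon^{1+\kappa})$, by Lemma 4(b). So $X+\varepsilon Q$ satisfies the integral equation of $\varepsilon\bar X$ up to this error. Gronwall's inequality gives
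$$
X=\varepsilon(\bar X-Q)+O(\varepsilon^{1+\kappa}).
$$
Inserting this into (15) proves (18). ∎

**Remark.** The theorem of [8] also asserts the weak$^*$ convergence of the time derivatives of four scaled residuals. Under the conditions of (18), differentiating (15) and using $X=O(\varepsilon)$ shows that these derivatives are bounded. Their weak$^*$ convergence thus follows from (18).

### 6.2 Transversal crossings

Suppose that all zeros of all $\delta_{\lambda\mu}$ with $\lambda<\mu$ are simple and lie in $(0,T)$. List them as triples $(t_i,\lambda_i,\mu_i)$; the times need not be distinct. We abbreviate the pair $\lambda_i\mu_i$ by the index $i$.

Let $W_i$ vanish for $t<t_i$, and solve $\dot W_i=AW_i$ with $W_i(t_i)=\hat e_i$ for $t\geq t_i$. Denote its $\phi$-component by $\psi_i$, and put
$$
M_i=c_i(t_i)\sqrt{\frac{\pi}{|\dot\delta_i(t_i)|}},\qquad
\vartheta_i=\tau^{\lambda_i\mu_i}(t_i)+\frac\pi4\operatorname{sgn}\dot\delta_i(t_i),
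$$
$$
J_i=M_i\sin\vartheta_i,\qquad
J_i'=2M_i\cos\vartheta_i\sum_{j:\,t_j<t_i}J_j\,\psi_j^{\lambda_i\mu_i}(t_i).
$$
Let $\Pi$ be the projection onto the components $(y,\phi)$.

**Theorem 5.** *Uniformly on $[0,T]$, including the crossing times,*
$$
\Pi x_\varepsilon=\Pi\Big(x_0+\varepsilon^{3/2}\sum_iJ_iW_i+\varepsilon^2\Big(\bar X+h_2(x_0,\tau)+\sum_iJ_i'W_i\Big)\Big)+O(\varepsilon^{5/2}). \tag{19}
$$

Thus the slow coordinates respond as if each crossing transferred the action $\varepsilon^{3/2}J_i+\varepsilon^2J_i'$ between two modes. The second term records the phase shifts left by earlier crossings.

*Proof.* We have $X=O(\varepsilon^{1/2})$ by Theorem 4 and its proof, and $\|\Psi\|_{C^1}=O(\varepsilon^{1/2})$ by (16). Let $G(t,s)$ be the propagator of $A$, and put
$$
w_{\lambda\mu}^t(s)=\mathbf 1_{s\le t}\,c_{\lambda\mu}(s)\,\Pi G(t,s)\hat e_{\lambda\mu}.
$$
Since $\Pi\hat e_{\lambda\mu}=\Pi A\hat e_{\lambda\mu}=0$, this function is $C^1$ across $s=t$. It satisfies the hypotheses of Lemma 4(c) uniformly in $t$, and it vanishes at $s=T$.

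Apply variation of constants to (16). By Lemma 4(b), the oscillating part of $\varepsilon g_2$ contributes $O(\varepsilon^{3/2})$. So does the remainder $e^{2i\Psi^{\lambda\mu}}-1-2i\Psi^{\lambda\mu}$ in $g_1$, whose $C^1$ norm is $O(\varepsilon)$. Hence
$$
\begin{aligned}
\Pi X(t)={}&\varepsilon\Pi\Big(G(t,0)\xi+\int_0^tG(t,s)\bar g_2\,ds\Big)\\
&+\sum_{\lambda<\mu}\int_0^Tw^t_{\lambda\mu}\big(\sin\tau^{\lambda\mu}+2\Psi^{\lambda\mu}\cos\tau^{\lambda\mu}\big)ds+O(\varepsilon^{3/2}).
\end{aligned}
$$
By Lemma 4(c), the sine terms give
$$
\varepsilon^{1/2}\sum_iJ_i\Pi W_i(t)+\varepsilon\Pi G(t,0)Q(0,0)+O(\varepsilon^{3/2}).
$$
The second summand combines with the first line above to form $\varepsilon\Pi\bar X$.

The cosine terms are $O(\varepsilon)$ by Lemma 4(b), so $\Pi X=\varepsilon^{1/2}\sum J_j\Pi W_j+O(\varepsilon)$. Since $\dot\Psi^\lambda=\langle\nabla\omega_\lambda(y_0),Y\rangle+O(\varepsilon)$, it follows that
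$$
\Big\|\Psi-\varepsilon^{1/2}\sum_jJ_j\psi_j\Big\|_{C^1}=O(\varepsilon).
$$
Replacing $\Psi$ by this approximation in the cosine terms costs $O(\varepsilon^{3/2})$. The $\psi_j$ are $C^2$ and piecewise smooth. Lemma 4(c) therefore evaluates the cosine terms as $\varepsilon\sum J_i'\Pi W_i+O(\varepsilon^{3/2})$. Finally, use (15), $\Pi h_1=0$ and $\Psi=O(\varepsilon^{1/2})$. ∎

### 6.3 Optimality

**Proposition 1.** *Each of the following occurs for some system (1)–(2) with $r=2$.*

*(a) The limit points of $\varepsilon^{-1}(y_\varepsilon(T)-y_0(T))$ fill a non-degenerate interval.*

*(b) For a given $d\ge1$, the detuning has a single zero, of order $d$, and*
$$
\limsup_{\varepsilon\to0}\varepsilon^{-1-1/(d+1)}|y_\varepsilon(T)-y_0(T)|>0.
$$

*(c) For a given $m\ge1$, there is no resonance of order at most $m$, and no two-scale expansion has remainder $o(\varepsilon^{2m-1})$.*

*Proof.* We prescribe the frequencies near the limit trajectory and extend them to bounded, uniformly positive smooth functions. We take $\theta_*=(1,1)$ and $V=-\omega_1-\omega_2$, so that $y_0$ moves with constant velocity.

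For (a) and (b), let $n=1$, $y_0(t)=t$, $\omega_2=2+2y$ and $\omega_1=\omega_2+\delta(y)$. Then $\Theta_1=(\Theta,-\Theta)$. With $\psi=\Psi_1^{12}$ and $c=c_{12}$, system (11) reads
$$
\ddot Y_1=-\dot\delta\,\Theta,\qquad\dot\psi=\dot\delta\,Y_1,\qquad\dot\Theta=c\sin(\tau^{12}+2\psi).
$$

(a) Let $T=3$. Let $\delta$ vanish on $[1,2]$ and equal $\delta_0\exp(-1/\operatorname{dist}(t,[1,2]))$ elsewhere, with $\delta_0>0$ small. Since $\psi$ is bounded in $C^1$, Lemma 4(a) shows that $\Theta$ changes by $o(1)$ on $[0,1]$ and on $[2,3]$. As $\dot\delta=0$ on $[1,2]$, we get $Y_1,\dot Y_1,\psi=o(1)$ on $[0,2]$. Thus $\Theta(2)=\sin\tau^{12}(1)\int_1^2c+o(1)$, and
$$
y_\varepsilon(t)-y_0(t)=-\varepsilon\Big(\int_1^2c\Big)\Big(\int_2^t\delta\Big)\sin\Big(\frac2\varepsilon\int_0^1\delta\Big)+o(\varepsilon),\qquad t\in[2,3]. \tag{20}
$$
The three integrals are positive for $t>2$, which proves (a).

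(b) Let $T=2$, $\delta=(t-1)^d$ and $\kappa=1/(d+1)$. Then $\|\psi\|_{C^1}=O(\varepsilon^\kappa)$, so $\Theta=\int_0^tc\sin\tau^{12}+O(\varepsilon^{2\kappa})$ by Lemma 4(b). Hence
$$
Y_1(2)=-\int_0^2w\sin\tau^{12}\,ds+O(\varepsilon^{2\kappa}),\qquad w(s)=c(s)\int_s^2(2-s')\dot\delta(s')\,ds' ,
$$
and $w(1)=\kappa c(1)\neq0$. Stationary phase at $s=1$ gives
$$
Y_1(2)=-\varepsilon^\kappa w(1)\operatorname{Im}\Big(e^{2i(-1)^d\kappa/\varepsilon}\int_{\mathbb R}e^{2i\kappa v^{d+1}}dv\Big)+o(\varepsilon^\kappa).
$$
The last integral is non-zero, and (b) follows from (13).

(c) For $m=1$, we use the system in (a). For $m\ge2$, take $T=3$, $n=2$, $y=(s,u)$ and $y_0=(t,0)$, with
$$
\omega_1=\tfrac1m+\delta(s)+u,\qquad\omega_2=1+u^m
$$
and $\delta$ as in (a). For small $\delta_0$, there is no resonance of order at most $m$. By (18) with $d=0$ and by (3), there is a smooth $\bar u$ such that
$$
u_\varepsilon=\varepsilon^2\Big(\bar u-\frac{\cos\tau^1}{4\omega_1^2}\Big)+O(\varepsilon^3),\qquad
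\dot u_\varepsilon=\frac{\varepsilon\sin\tau^1}{2\omega_1}+O(\varepsilon^2),\qquad 2\phi_\varepsilon/\varepsilon=\tau+O(\varepsilon).
$$
Equation (5) for the second action $\theta_\varepsilon^2$ now gives
$$
\frac d{dt}\log\theta_\varepsilon^2=-\varepsilon^{2m-1}\frac m{2\omega_1}\Big(\bar u-\frac{\cos\tau^1}{4\omega_1^2}\Big)^{m-1}\sin\tau^1\cos\tau^2+O(\varepsilon^{2m}).
$$
The only resonant term on the right is a multiple of $\sin(m\tau^1-\tau^2)$. Its coefficient is a non-zero constant on $[1,2]$. By Lemma 4(a), there is $\ell\ne0$ such that
$$
\theta^2_\varepsilon(t)-1=\varepsilon^{2m-1}\ell\sin\Big(\frac{2m}\varepsilon\int_0^1\delta\Big)+o(\varepsilon^{2m-1}),\qquad t\in[2,3]. \tag{21}
$$

In both examples, each $k\cdot\omega(y_0)$ with $k\ne0$ is analytic and not identically zero on $(2,3]$. Suppose that a two-scale expansion with remainder $o(\varepsilon^{2m-1})$ exists. Let $v_j$ be its coefficients for the component in (20) or (21).

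By Lemma 4(a), the integrals of $v_j(t,\tau(t))$ and $|v_j(t,\tau(t))|^2$ over $[2,3]$ converge to the integrals of their torus averages. The second fact shows successively that $v_j=0$ on $[2,3]$ for $j<2m-1$. The first fact then forces the sine in (20) or (21) to converge as $\varepsilon\to0$. This is a contradiction. ∎

## 7 Analytic data and more general potentials

### 7.1 A complete expansion

Let $\mathcal A$ be the space of finite sums of functions
$$
\varepsilon^j\,w_0(t)e^{ik_0\cdot\tau(t)}\int_{0<s_1<\dots<s_l<t}\ \prod_{\nu=1}^lw_\nu(s_\nu)e^{ik_\nu\cdot\tau(s_\nu)}\,ds, \tag{22}
$$
where $j,l\ge0$ are integers and $k_\nu\in\mathbb Z^r$. The $w_\nu$ are analytic near $[0,T]$ and independent of $\varepsilon$. The space $\mathcal A$ is closed under integration from $0$. It is also closed under multiplication, because a product of two simplices splits into simplices according to the order of the variables.

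Let $\Lambda_t$ be the additive group generated by the numbers $\int_0^t\omega_\lambda(y_0)$ and $\int_0^sk\cdot\omega(y_0)$, where $k\in\mathbb Z^r$ and $s\in(0,t)$ is an isolated zero of $k\cdot\omega(y_0)$.

**Theorem 6.** *Let $V$ and $\omega$ be real-analytic, and let $M\geq1$. No condition on resonances is imposed.*

*(a) Each component of $x_\varepsilon-x_0$ equals $\varepsilon$ times an element of $\mathcal A$, up to $O(\varepsilon^M)$ uniformly on $[0,T]$.*

*(b) For each fixed $t$, there is a finite sum such that*
$$
x_\varepsilon(t)=x_0(t)+\sum a_{\alpha,j,\Omega}(t)\,\varepsilon^\alpha|\log\varepsilon|^je^{i\Omega/\varepsilon}+O(\varepsilon^M),
$$
*with rational $\alpha\ge1$, integers $j\ge0$, $\Omega\in\Lambda_t$ and $\varepsilon$-independent coefficients.*

We use the following consequence of resolution of singularities; see Malgrange [10] and [1, Chapter 6]. Let $\Phi$ be real-analytic and non-constant near $0\in\mathbb R^N$, and let $w$ be smooth with sufficiently small support around $0$. Then $e^{-i\Phi(0)/\varepsilon}\int we^{i\Phi/\varepsilon}$ has a complete asymptotic expansion in terms $\varepsilon^\alpha|\log\varepsilon|^j$. Here $0\le j<N$, and $\alpha$ runs through finitely many arithmetic progressions of positive rationals.

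*Proof.* (a) The Taylor coefficients of $g$ and $h$ in $\varepsilon$ are analytic. Write $g_1(x_0,\varphi)=\sum_kg_{1,k}(t)e^{ik\cdot\varphi}$. Let $\mathcal M$ consist of those $k$ with $k\cdot\omega(y_0)\equiv0$, and hence $k\cdot\tau\equiv0$. For the finitely many other harmonics of $g_1$, analyticity implies that Lemma 4(b) holds with a common exponent $\kappa\in(0,1]$.

Let $X^\circ$ be the analytic solution of
$$
\dot X^\circ=F^\circ(t,X^\circ):=AX^\circ+\sum_{k\in\mathcal M}g_{1,k}e^{2ik\cdot\Psi^\circ},\qquad X^\circ(0)=\Xi(0).
$$
(For the model problem, $X^\circ=0$. We allow the general case for use in Theorem 7.) With $A^\circ=\partial_XF^\circ(t,X^\circ)$, the difference $D=X-X^\circ$ solves an equation
$$
\dot D=A^\circ D+B(t,\tau,D,\varepsilon).
$$
Choose $l$ with $(l+1)\kappa\ge M$. Let $B_l$ be the Taylor polynomial of $B$ of degree $l$ in $(D,\varepsilon)$. Each of its terms is of one of three kinds:

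1. $w(t)e^{ik\cdot\tau}$ times a monomial in the $\phi$-component $D^\phi$, where $k\notin\mathcal M$ is a harmonic of $g_1$ and $w$ has zero $\phi$-component;
2. a term that is at least quadratic in $D$;
3. a term containing a factor $\varepsilon$.

Let $\mathcal S(D)$ be the solution $D'$ of $\dot D'=A^\circ D'+B_l(t,\tau,D,\varepsilon)$ whose initial value is the Taylor polynomial of degree $l$ of $\Xi(\varepsilon)-\Xi(0)$. We use the norm $\|D\|_*=\|D\|+\|\dot D^\phi\|$.

Apply variation of constants, with Lemma 4(b) for the terms of the first kind. These terms do not occur in the equation for $D'^\phi$. We obtain $\|\mathcal S(0)\|_*\le C_1\varepsilon^\kappa$ and
$$
\|\mathcal S(D)-\mathcal S(\tilde D)\|_*\le C\varepsilon^\kappa\|D-\tilde D\|_*\qquad\text{if }\|D\|_*,\|\tilde D\|_*\le2C_1\varepsilon^\kappa .
$$
For small $\varepsilon$, the map $\mathcal S$ thus has a fixed point in this ball. The fixed point equals $\mathcal S^l(0)+O(\varepsilon^{(l+1)\kappa})$, and it solves the untruncated problem up to a defect $O(\varepsilon^{(l+1)\kappa})$. Gronwall's inequality gives
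$$
X=X^\circ+\mathcal S^l(0)+O(\varepsilon^M).
$$
The propagator of $A^\circ$ is a product of an analytic matrix in $t$ and one in $s$. Hence the components of $\mathcal S^l(0)$ lie in $\mathcal A$. Inserting this into the Taylor polynomial of $Z$ in $(D,\varepsilon)$ proves (a).

(b) It suffices to expand the integral in (22). We use the classical fact that $v\mapsto(|v_0|^2,\dots,|v_l|^2)$ maps the uniform measure on the unit sphere of $\mathbb C^{l+1}$ to the uniform measure on the standard simplex. The substitution
$$
s_\nu=t\,(|v_0|^2+\dots+|v_{\nu-1}|^2)
$$
turns the integral into one over this sphere, with analytic amplitude and analytic phase $\Phi=2\sum_\nu k_\nu\cdot\phi_0(s_\nu)$.

If $\Phi$ is constant, the integral is a multiple of $e^{i\Phi/\varepsilon}$. Otherwise, apply the quoted result in a finite partition of unity. Neighbourhoods of non-critical points contribute $O(\varepsilon^\infty)$. In both cases, only critical values of $\Phi$ occur as exponents $\Omega$.

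At a critical point, the phase is stationary on the corresponding open face of the simplex. On this face, the $s_\nu$ form blocks of equal values. A block with value $s\in(0,t)$ can be moved freely, so the sum $k$ of its vectors $k_\nu$ satisfies $k\cdot\omega(y_0(s))=0$. Either $k\in\mathcal M$ and the block contributes nothing to $\Phi$, or $s$ is an isolated zero. The remaining blocks lie at $0$ or $t$. Hence all critical values belong to $\Lambda_t$. ∎

### 7.2 Non-diagonal and anharmonic potentials

Consider the Lagrangian
$$
\tfrac12|\dot y|^2+\tfrac12|\dot z|^2-V(y,z)-\varepsilon^{-2}U(y,z)
$$
with initial values (2). Let $V$ and $U$ be smooth, with $U(y,0)=0$, $\partial_zU(y,0)=0$ and
$$
\partial_z^2U(y,0)=S(y)\,\varpi(y)^2S(y)^T,\qquad \varpi=\operatorname{diag}(\omega_1,\dots,\omega_r).
$$
Here $S$ is smooth and orthogonal, and the $\omega_\lambda$ are smooth and positive. Define $y_0$ as in Theorem 1, with $V(\cdot,0)$ in place of $V$ and $S(y_*)^Tu_*$ in place of $u_*$. We assume that $y_0$ exists on $[0,T]$.

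**Theorem 7.** *Assume both of the following:*

- *$S$ is constant, or there is no resonance of order two along $y_0$.*
- *$\partial_z^3U(\cdot,0)\equiv0$, or there is no resonance of order three along $y_0$.*

*Then $\|y_\varepsilon-y_0\|_{C^1}=O(\varepsilon)$, and $(y_\varepsilon,\dot y_\varepsilon)$ has an expansion to every order of the form in Theorem 2(b), with the correctors of the system constructed below. If $V,U,S,\omega$ are analytic, the conclusions of Theorem 6 hold for $(y_\varepsilon,\dot y_\varepsilon)$.*

In particular, no non-resonance condition is needed for $U=\frac12\sum\omega_\lambda^2(z^\lambda)^2+O(|z|^4)$ and arbitrary $V(y,z)$.

*Proof.* Define $w\in\mathbb C^r$ by $z=\varepsilon S\varpi^{-1/2}\operatorname{Im}w$ and $\dot z=S\varpi^{1/2}\operatorname{Re}w$. Put $v=\dot y$ and
$$
B=\tfrac d{dt}(\varpi^{1/2}S^T)\,S\varpi^{-1/2},
$$
which is a function of $(y,v)$. Then
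$$
\dot w=i\varepsilon^{-1}\varpi w+iB\operatorname{Im}w-B^T\operatorname{Re}w-\varpi^{-1/2}S^T\big(\partial_zV(y,0)+\mathcal Q\big)+O(\varepsilon).
$$
Here $\mathcal Q$ is quadratic in $\operatorname{Im}w$ and vanishes if $\partial_z^3U(\cdot,0)\equiv0$. The diagonal of $B$ contributes $-B_{\lambda\lambda}\overline{w^\lambda}$. The off-diagonal part vanishes if $S$ is constant. Similarly,
$$
\dot v=-\partial_yV(y,0)-\sum_\lambda\nabla\omega_\lambda(\operatorname{Im}w^\lambda)^2+\mathcal Q'+O(\varepsilon),
$$
where $\mathcal Q'$ contains only products $\operatorname{Im}w^\lambda\operatorname{Im}w^\mu$ with $\lambda\ne\mu$, and vanishes if $S$ is constant.

Let $\dot\phi=\omega(y)/2$, $\phi(0)=0$ and $\varphi=2\phi/\varepsilon$. Write $w^\lambda=e^{i\varphi^\lambda}\zeta^\lambda$ and $u=(y,v,\zeta)$. We obtain
$$
\dot u=\Big(v,\ -\partial_yV(y,0)-\tfrac12\sum_\lambda|\zeta^\lambda|^2\nabla\omega_\lambda,\ 0\Big)+\Gamma(u,\varphi)+\varepsilon\tilde\Gamma(u,\varphi,\varepsilon),
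$$
with $\tilde\Gamma$ regular. The trigonometric polynomial $\Gamma$ has zero $y$-component. Its harmonics are $\pm e_\lambda$ and $\pm2e_\lambda$, together with others of order two only if $S$ is non-constant, and of order three only if $\partial_z^3U(\cdot,0)\not\equiv0$.

By assumption, $\omega\cdot\partial_\varphi h=\Gamma$ therefore has a trigonometric polynomial solution $h$ near $y_0$, again with zero $y$-component. The substitution $u=\tilde u+\varepsilon h(\tilde u,\varphi)$ leaves $y$ unchanged and cancels $\Gamma$. Thus $(\tilde u,\phi)$ solves a system of the form (7), in which $g$ is regular and has zero $\phi$-component.

The proofs of Lemma 3, Theorem 2(b) and Theorem 6 use only this structure. They apply with $\tau=\varepsilon^{-1}\int_0^t\omega(y_0)\,ds$. ∎

## 8 Conclusion

For the model of [8], non-resonance conditions are not needed to expand the solution to any order. They determine only the form of the expansion. In their absence, a nonlinear first corrector appears. Its size is that of the explicit integral $\rho_\varepsilon$, and the resulting convergence rates are attained.

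Two restrictions remain. The time $T$ is fixed. For the general potentials of Section 7.2, resonances of the first-order couplings are excluded. Such resonances enter one order of $\varepsilon$ earlier than those treated here, and the reduction to (7) is not available for them.
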